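# Spin relaxation at every disorder strength in Hubbard chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Hubbard chain in a random potential is not fully many-body localized at any disorder strength, for any nonzero interaction. The proof rests on an exact property of the spectrum: on any connected lattice, the only degeneracies are almost surely the spin multiplets. Consequently, no complete set of integrals of motion is exponentially localized, and in an unpolarized system at infinite temperature the spin carried across a cut at long times has exactly its ergodic variance. In the infinite chain, spin memory is lost completely for generic disorder distributions. For a polarized gas with nearest-neighbor hopping, we also bound the relaxation by a power law, in every bounded potential and for almost every interaction strength.

***Introduction.*** A random potential can prevent a quantum particle from spreading [1]. Whether this survives interactions at nonzero energy density is the problem of many-body localization (MBL) [2]. A fully localized system has a complete set of quasilocal integrals of motion, or l-bits, and only a bounded amount of any conserved quantity ever crosses a given cut [3]. Rigorous work on MBL has concentrated on spin chains in random fields [4].

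Experiments with ultracold fermions realize a different system, the Hubbard chain in a spin-independent potential [5]. Mondaini and Rigol [6] diagonalized such chains with up to 12 sites and found them unusually hard to localize. In units of the hopping, they estimated a critical disorder $W_c\simeq8$ at interaction $U=0.2$ and $W_c\simeq20$ at $U=4$, and regarded these values as lower bounds. Later simulations indicated that the spin relaxes even when the charge appears frozen [7]. Effective models predict subdiffusion of spin [8] and, eventually, slow transport of charge [9] (see Ref. [10] for a review).

The accepted explanation is SU(2) symmetry. Potter and Vasseur [11] showed that symmetric l-bits force an extensive degeneracy, which they argued is unstable. Protopopov, Ho, and Abanin [12] argued that the symmetry leads to thermalization. Symmetry alone, however, cannot settle the question for a given Hamiltonian. The chain with $U=0$ is both symmetric and localized, and clean interacting Hubbard rings have degeneracies beyond the spin multiplets [13]. Known nondegeneracy theorems vary generic local couplings [14,15], whereas here only the potential is random.

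In this work we close that gap. We prove that any $U\neq0$ removes every degeneracy not required by symmetry, and deduce that the threshold for full MBL is $W_c=\infty$. We then study relaxation in the infinite chain. All proofs are given in the Supplementary Materials.

***Model and the absence of an MBL transition.*** We consider

$$
H=\sum_{i\ne j,\sigma}h_{ij}\,c^\dagger_{i\sigma}c_{j\sigma}+U\sum_i n_{i\uparrow}n_{i\downarrow}+\sum_i\varepsilon_i n_i ,\tag{1}
$$

with real symmetric hopping amplitudes that connect all $L$ sites. The chain of Ref. [6] has $h_{i,i\pm1}=-t=-1$, $h_{i,i\pm2}=-t'$, and independent $\varepsilon_i$ uniform in $[-W/2,W/2]$. We omit the edge magnetic field used there to mix symmetry sectors.

The particle number $N$ and the total spin $\mathbf S=\sum_i\mathbf S_i$ are conserved. Let $\mathcal V_{N,S}$ be the space of $N$-particle states with spin $S$ and $S^z=S$. Let $P_{N,S}(E,\varepsilon)$ be the determinant of $E-H$ on this space.

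**Theorem 1.** *Let $U\ne0$. The polynomials $P_{N,S}$ of the nonempty sectors are pairwise distinct and irreducible in $\mathbb C[E,\varepsilon_1,\dots,\varepsilon_L]$. Hence, for almost every potential, each eigenspace of $H$ is a single spin multiplet with a definite particle number.*

We call such a potential *regular*. Random potentials are regular with probability one, at every $W>0$ and in every dimension. For a regular potential, $\mathbf S^2$ is a function of $H$. Every integral of motion must then commute with an operator that couples each spin to all the others.

We write $\|X\|^2=\langle X^\dagger X\rangle$ for the ensemble under discussion. In the next statement this is the normalized trace on Fock space.

**Theorem 2.** *Let $L\ge2$ and let the potential be regular. Let $Q_1,\dots,Q_{2L}$ be commuting Hermitian integrals of motion with $Q_j^2=1$ and one-dimensional joint eigenspaces. Then some $Q_j$ satisfies*

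$$
\|Q_j-O\|\ge\frac1{4L^2}\tag{2}
$$

*for every operator $O$ supported on at most $L/2$ sites.*

Exponentially localized l-bits therefore do not exist, whether or not they respect the symmetry. Because the norm is that of the infinite-temperature state, an exponentially small set of exceptional states cannot account for Eq. (2).

***Dynamics and thermalization.*** As in Ref. [6], we first take the infinite-time average in a finite system, denoted by an overline. For a set $A$ of $a$ sites, the variance of the spin transferred out of $A$ is

$$
\Sigma_A=\overline{\big\langle[S^z_A(\tau)-S^z_A]^2\big\rangle},\qquad S^z_A=\sum_{i\in A}S_i^z .
$$

Let $N_s$ be the number of singly occupied sites.

**Theorem 3.** *Let $L\ge2$ and let the potential be regular.*

*(a) For every initial state with fixed $N_\uparrow=N_\downarrow$, the diagonal ensemble gives zero magnetization on every site, as does the microcanonical ensemble. At infinite temperature in such a sector,*

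$$
\Sigma_A=2\langle(S_A^z)^2\rangle=\frac{a(L-a)}{2L(L-1)}\langle N_s\rangle .\tag{3}
$$

*(b) At infinite temperature with only $N$ fixed,*

$$
\Sigma_A\ge\frac{a(L-a)}{3L(L-1)}\big(\langle N_s\rangle-1\big).\tag{4}
$$

Equation (3) is the value for complete loss of memory. It does not depend on $W$ or on $U\neq0$. For half of a quarter-filled chain, it reads $\Sigma_A=3L^2/[64(L-1)]$. At $U=0$ and strong disorder, by contrast, Anderson localization [16] keeps the disorder average of $\Sigma_A$ bounded in $L$.

The times needed to reach these averages may grow rapidly with $L$, so we next take $L\to\infty$ first. Consider the infinite chain, with any $t'$, in the state where each spin orbital is occupied independently with probability $\rho\in(0,1)$. Let the $\varepsilon_i$ be independent with probability density $\nu$.

A local, number-conserving operator $O$ has *rank* $k$ if $\sum_a[S^a,[S^a,O]]=k(k+1)O$. For example, $S_0^z$ has rank one. We define its memory as

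$$
q_O(\nu)=\lim_{T\to\infty}\frac1T\int_0^T\mathbb E_\nu\langle O^\dagger O(\tau)\rangle\,d\tau .
$$

**Theorem 4.** *Fix $U\ne0$, $t'$, and $\rho$. There is a dense $G_\delta$ set of probability densities $\nu$, in the $L^1$ metric, for which $q_O(\nu)=0$ for every $O$ of rank $k\ge1$.*

Thus an arbitrarily small change of any disorder density makes the spin relax completely. There is no stable spin-localized phase within the family (1). The change that we use consists of rare, tall barriers. At $U=0$, the memory of $S^z_0$ is positive whenever the one-particle states are localized.

Finally, we obtain a rate of relaxation in a fixed bounded potential. Set $t'=0$, and start from a gas of up fermions in which each site is occupied independently with probability $\rho\in(0,1)$. We flip the spin at the origin and define

$$
C_T=\int_0^\infty\frac{e^{-\tau/T}}{\rho T}\,\mathrm{Re}\langle S_0^+(\tau)S_0^-\rangle\,d\tau,\qquad
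\sigma_T^2=\int_0^\infty\frac{e^{-\tau/T}}{\rho T}\sum_y y^2\langle S_0^+n_{y\downarrow}(\tau)S_0^-\rangle\,d\tau .
$$

These are the transverse autocorrelation and the mean square displacement of the down fermion.

**Theorem 5.** *For every potential with $|\varepsilon_i|\le W/2$ and every $T\ge1$,*

$$
\int_{-\infty}^{\infty}\frac{C_T\,dU}{\pi(1+U^2)}\le6\,T^{-\alpha},\qquad \alpha=\frac{\rho}{56\ln(6W+24)} .\tag{5}
$$

*For almost every $U$ and every $\alpha'\in(0,\alpha)$, one has $C_T\le T^{-\alpha'}$ and $\sigma_T^2\ge T^{\alpha'}$ for all large $T$.*

This includes quasiperiodic potentials of any strength. The scaling $\alpha\propto\rho/\ln W$ is the one predicted from weak links in Ref. [8], although our constant is far from optimal. Krause *et al.* [17] found that a single down fermion thermalizes the gas at weak disorder. Theorem 5 shows that its mean square displacement is unbounded at strong disorder too, whether or not the gas thermalizes.

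***Summary and discussion.*** We have replaced the numerical lower bounds on $W_c$ in Ref. [6] by a proof that full MBL is absent for all $W$ and all $U\neq0$. The conclusion anticipated in Refs. [7,11,12] holds for the Hubbard Hamiltonian itself, with no added couplings and no assumption on its spectrum.

We have not proved full ergodicity. Our results do not address charge relaxation or Wigner-Dyson statistics. Theorem 4 does not decide whether the memory of the infinite chain vanishes for the uniform distribution itself. Theorem 5 is limited to a polarized gas, and extending its power law to equal spin populations remains open.

---

## Supplementary Materials

### I. Irreducibility of the characteristic polynomials

*Traces.* The space $\mathcal V_{N,S}$ is invariant under spin-independent unitary changes of the orbitals. In this section $\langle\cdot\rangle$ denotes its normalized trace.

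For a normalized orbital $v$, put $D(v)=n_{v\uparrow}n_{v\downarrow}$. For orthonormal $v,w$, the part of $D(\sqrt{1-u}\,v\pm\sqrt u\,w)$ that conserves $n_w$ is

$$
(1-u)^2D(v)+u^2D(w)+u(1-u)\left(\tfrac12n_vn_w-2\,\mathbf S_v\!\cdot\mathbf S_w\right).\tag{S1}
$$

The other terms have zero trace, by invariance under the phase of $w$. Since $d=\langle D(v)\rangle$ does not depend on $v$, the last bracket has trace $2d$.

Now sum $\frac14n_in_j-\mathbf S_i\cdot\mathbf S_j$ over all $i,j$. The total is $N^2/4-S(S+1)$, and the diagonal terms are $2n_{i\uparrow}n_{i\downarrow}-n_i/2$. Therefore

$$
d=\frac{N(N+2)/4-S(S+1)}{L(L+1)} .\tag{S2}
$$

The mean eigenvalue in the sector is $(N/L)\sum_i\varepsilon_i+ULd$. For $U\ne0$, this function of $\varepsilon$ determines $N$ and $S$. The polynomials are thus distinct.

We prove irreducibility by induction on $L$. One-dimensional sectors, which include all sectors for $L=1$, need no argument. For $L\ge2$, label a leaf of a spanning tree as site $L$, so that the other $M=L-1$ sites remain connected. Write $z=\varepsilon_L$, let $\varepsilon'$ denote the other potentials, and let $b\ne0$ be the vector of hopping amplitudes to site $L$.

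*Blocks.* The space $\mathcal V_{N,S}$ splits into at most four nonzero blocks $B$. They are labeled by the occupation $n_B$ of site $L$ and by the sector of the other sites:

- $(N,S)$ for $n_B=0$;
- $(N-1,S\pm\frac12)$ for $n_B=1$;
- $(N-2,S)$ for $n_B=2$.

By induction, the corresponding $M$-site polynomials $P_B$ are irreducible and distinct. Fix a real $\varepsilon'$ at which they have no common roots. As $z\to\infty$, the eigenvalues of $H$ are $n_Bz+U\delta_{n_B,2}+E'+o(1)$, where $E'$ is a root of $P_B$. Each eigenvalue is thereby assigned to one block.

Suppose that $P_{N,S}=FG$ with nonconstant factors. Both can be taken monic in $E$. For $n=0,1,2$, substitute $E=nz+U\delta_{n,2}+e$, with $\varepsilon'$ variable, and take the coefficient of the highest power of $z$. For $P_{N,S}$, this coefficient is a nonzero constant times $\prod_{B:\,n_B=n}P_B(e,\varepsilon')$.

Leading coefficients multiply. By unique factorization, each $P_B$ belongs entirely to the leading coefficient of $F$ or to that of $G$. Hence, at our fixed $\varepsilon'$, the roots of each factor form a nonempty union of whole blocks.

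The sum of the roots of a factor is a polynomial in $z$. We obtain a contradiction by finding a negative power of $z$ in its expansion.

*Sum of the eigenvalues in a block.* For large $z$, an orthogonal matrix $\mathcal R=1+O(z^{-1})$ brings the one-particle Hamiltonian to the form $\tilde h\oplus\tilde z$, where

$$
\tilde z=z+\frac{|b|^2}{z}+O(z^{-2}),\qquad \mathrm{tr}\,\tilde h+\tilde z=\sum_{i<L}\varepsilon_i+z .
$$

The weights $u_i=\mathcal R_{iL}^2$ of the isolated orbital sum to one, and $u_L=1-|b|^2/z^2+O(z^{-3})$. Thus

$$
1-\sum_iu_i^2=2|b|^2z^{-2}+O(z^{-3}).\tag{S3}
$$

In the new orbitals, the quadratic part of $H$ preserves the blocks. The interaction becomes $U\tilde D$, where $\tilde D=\sum_iD(r_i)$ and the $r_i$ are the rows of $\mathcal R$.

The part of $\tilde D$ that changes $n_L$ is $O(z^{-1})$ and acts across gaps of order $z$. Eliminating it changes each sector of fixed $n_L$ by $O(z^{-3})$. The first-order terms of $\tilde D$ either change $n_L$ or rotate the first $M$ orbitals among themselves. The two blocks with $n_B=1$ are therefore coupled only at order $z^{-2}$, across a gap of order one.

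It follows that the mean eigenvalue of block $B$ equals the normalized trace $\langle H\rangle_B$ in the new orbitals, up to $O(z^{-3})$.

The quadratic part contributes $n_B\tilde z+(N-n_B)\,\mathrm{tr}\,\tilde h/M$ to this trace. This equals

$$
\text{a polynomial in }z\;+\;(\tilde z-z)\,\frac{Ln_B-N}{M}.\tag{S4}
$$

Each block is invariant under rotations of the first $M$ orbitals. By Eq. (S1), $\langle\tilde D\rangle_B$ is therefore a polynomial in the $u_i$, and so equals a constant plus $O(z^{-2})$. The coefficient of $z^{-1}$ in the eigenvalue sum of block $B$ is thus

$$
|b|^2\dim B\;\frac{Ln_B-N}{M} .\tag{S5}
$$

*Away from half filling.* If $N<L$, take a factor that does not contain the block with $n_B=0$. All its contributions (S5) are positive, which is a contradiction. If $N>L$, take a factor that does not contain the block with $n_B=2$. All its contributions are negative, again a contradiction.

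*Half filling.* If $N=L$, Eq. (S5) forces the blocks with $n_B=0$ and $n_B=2$ into the same factor. The other factor contains only blocks with $n_B=1$, for which Eq. (S4) is exactly a polynomial.

Consider such a block, and let $S'$ be the spin of the first $M$ sites. Put $g=M/2-S'$ if $S=S'+\frac12$, and $g=M/2+S'+1$ if $S=S'-\frac12$. In these two cases $2\,\mathbf S'\cdot\mathbf S_L$ equals $S'$ and $-S'-1$, respectively. For an orbital $v$ on the first $M$ sites, this and Eq. (S2) give

$$
\kappa_B\equiv\big\langle\tfrac12n_vn_L-2\,\mathbf S_v\!\cdot\mathbf S_L\big\rangle_B=\frac gM,\qquad
d_B\equiv\langle D(v)\rangle_B=\frac{g(M+1-g)}{M(M+1)} .
$$

Equations (S1) and (S3) then yield

$$
\langle\tilde D\rangle_B=Md_B+(\kappa_B-d_B)\Big(1-\sum_iu_i^2\Big)
=Md_B+\frac{2|b|^2g^2}{M(M+1)}\,z^{-2}+O(z^{-3}).
$$

Here $g=0$ only if $S=L/2$, which is a one-dimensional sector. Otherwise, all the coefficients of $z^{-2}$ in the eigenvalue sum of this factor have the sign of $U$ and cannot cancel. This completes the induction.

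A product of distinct irreducible polynomials, monic in $E$, has a discriminant that is a nonzero polynomial in $\varepsilon$. Its real zeros have measure zero, which proves Theorem 1. ∎

### II. Integrals of motion and spin transfer

*Proof of Theorem 2.* Define the seminorm $\Gamma$ by $\Gamma(X)^2=\sum_a\|[S^a,X]\|^2$.

The joint eigenvectors of the $Q_j$ are eigenvectors of $H$, so each has definite $N$ and $S$. In each of them, the variances of the three spin components add up to at least $S(S+1)-S^2=S$. Half of these states have odd $N$, so the mean of $S$ is at least $1/4$.

Any two of the states differ in the eigenvalue of some $Q_j$. Hence $\sum_j\|[Q_j,S^a]\|^2$ is at least four times the mean variance of $S^a$. It follows that $\sum_j\Gamma(Q_j)^2\ge1$, and some $Q=Q_j$ has

$$
\Gamma(Q)\ge(2L)^{-1/2}.\tag{S6}
$$

Let $A$ contain at most $L/2$ sites. Write $Q=Q_A+Q'$, where $Q_A$ is the orthogonal projection of $Q$ onto the operators supported in $A$. Regularity implies that $Q$ commutes with $N$ and $\mathbf S^2$. In particular $Q_A$ conserves particle number, and

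$$
-[\mathbf S^2,Q']=[\mathbf S^2,Q_A]=[\mathbf S_A^2,Q_A]+2\sum_aS^a_{A^c}[S^a,Q_A].\tag{S7}
$$

The four terms on the right are orthogonal, and $\|S^a_{A^c}\|^2=|A^c|/8\ge L/16$. The norm of the right side is thus at least $\frac12\sqrt L\,\Gamma(Q_A)$. The norm of the left side is at most $\frac14L(L+2)\|Q'\|$. Since also $\Gamma(Q')\le\sqrt3L\|Q'\|$,

$$
\Gamma(Q)\le\Big[\tfrac12\sqrt L\,(L+2)+\sqrt3L\Big]\|Q'\|\le2.3\,L^{3/2}\|Q'\| .
$$

Together with Eq. (S6), this gives Eq. (2). ∎

*Proof of Theorem 3.* Let $f_i=1_A(i)-a/L$, so that $\sum_if_i=0$ and $|f|^2=a(L-a)/L$. Put $X=\sum_if_iS_i^z$. Since $S^z$ is conserved and time averaging is an orthogonal projection,

$$
\Sigma_A=2\big(\|X\|^2-\|\overline X\|^2\big).
$$

Both ensembles are invariant under permutations of the sites. For Hermitian operators $Y_i$ that are permuted with the sites, this gives

$$
\Big\langle\Big(\sum_if_iY_i\Big)^2\Big\rangle=\frac{|f|^2}{L-1}\Big\langle\sum_iY_i^2-\frac1L\Big(\sum_iY_i\Big)^2\Big\rangle .\tag{S8}
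$$

The identity also holds at each fixed $S$.

(a) We use the spin-reversal symmetry noted in Ref. [7]. The spectrum at $S^z=0$ is simple, so a rotation by $\pi$ about the $x$ axis maps each eigenstate to itself up to a phase. It also reverses $S_i^z$, whose diagonal matrix elements must therefore vanish. Hence $\overline X=0$, and Eq. (S8) with $Y_i=S_i^z$ gives Eq. (3).

(b) Rotation invariance and Eq. (S8) give

$$
\|X\|^2=\frac{|f|^2}{3(L-1)}\Big\langle\frac{3N_s}4-\frac{\mathbf S^2}L\Big\rangle .
$$

By regularity, $\|\overline X\|$ is at most the norm of the part of $X$ that conserves $S$. By the Wigner-Eckart theorem, that part vanishes for $S=0$. For $S>0$ it equals $\sum_if_iY_i\,S^z/\mathbf S^2$, with $Y_i=\mathbf S_i\cdot\mathbf S$.

On a singly occupied site, $Y_i$ has eigenvalues $(S+1)/2$ and $-S/2$, so $Y_i^2=Y_i/2+\mathbf S^2/4$. Otherwise $Y_i=0$. Equation (S8) then yields

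$$
\|\overline X\|^2\le\frac{|f|^2}{3(L-1)}\Big\langle\frac12+\frac{N_s}4-\frac{\mathbf S^2}L\Big\rangle .
$$

Subtracting gives Eq. (4). ∎

### III. Generic disorder in the infinite chain

We use the Lieb-Robinson bound for fermions [18] in the following form. Over a bounded time interval, the evolution of a local operator is approximated in operator norm by its evolution on $[-r,r]$, with an error that decays exponentially in $r$. The bound is uniform in the on-site terms, which can be removed by passing to the interaction picture.

**Lemma.** *Let $X$ conserve particle number, have rank $k\ge1$, and be supported in a finite set $J$. Let $\Lambda\supset J$ be a finite connected lattice with a regular potential. If $m=|\Lambda\setminus J|$ exceeds a constant depending only on $J$, $k$, and $\rho$, then the time average on $\Lambda$ obeys $\|\overline X\|^2\le\frac{15}{16}\|X\|^2$.*

*Proof.* Let $\mathbf R$ be the spin of $\Lambda\setminus J$, and put $s^2=\rho(1-\rho)/2$. Independence of the sites gives $\langle(R^a)^2\rangle=s^2m$ and $\langle(\mathbf R^2)^2\rangle=15s^4m^2+O(m)$.

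The maps $\mathcal C=[\mathbf S_\Lambda^2,\cdot\,]$ and $\mathcal K^a=[S^a,\cdot\,]$ are self-adjoint. The orthogonal decomposition used in Eq. (S7) gives

$$
\|\mathcal CX\|^2\ge4s^2m\,k(k+1)\|X\|^2 .
$$

Applying $\mathcal C$ again gives $\mathcal C^2X=4\sum_{a,b}R^aR^b\mathcal K^b\mathcal K^aX$, plus terms at most linear in $\mathbf R$. These have norm $O(\sqrt m)\|X\|$. We also have

$$
\sum_{a,b}\|R^aR^b\|^2=\langle(\mathbf R^2)^2\rangle,\qquad \sum_{a,b}\|\mathcal K^b\mathcal K^aX\|^2=k^2(k+1)^2\|X\|^2 .
$$

By the Cauchy-Schwarz inequality,

$$
\|\mathcal C^2X\|\le\big[4\sqrt{15}\,s^2m\,k(k+1)+O(\sqrt m)\big]\|X\| .
$$

Regularity implies $\mathcal C\overline X=0$, so $\|\mathcal CX\|^2\le\|X-\overline X\|\,\|\mathcal C^2X\|$. For large $m$ this gives $\|X-\overline X\|\ge\|X\|/4$, which is the claim. ∎

*Proof of Theorem 4.* We use a Baire category argument, as Simon did for singular continuous spectra [19]. Normalize $O$ to have operator norm at most one, and let $O_T=T^{-1}\int_0^TO(\tau)\,d\tau$.

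Let $\mathcal P$ project onto the time-invariant vectors in the Hilbert space with norm $\|\cdot\|$. The mean ergodic theorem gives

$$
q_O(\nu)=\mathbb E_\nu\|\mathcal PO\|^2=\inf_T\mathbb E_\nu\|O_T\|^2 .
$$

By the Lieb-Robinson bound, each function under the infimum is continuous in $\nu$. Thus $q_O$ is upper semicontinuous.

Fix $\nu$ and $\delta>0$. Let $X$ be $O_T$ computed on $J=[-r,r]$, which still has rank $k$. Choose $T$, and then $r$, so that $\mathbb E_\nu\|X\|^2\le q_O(\nu)+\delta$ and $\|O_T-X\|\le\delta$ for all potentials. Since $\mathcal PO=\mathcal PO_T$, every $T'$ satisfies

$$
\|\mathcal PO\|^2\le\|\mathcal PX\|^2+2\delta\le\|X_{T'}\|^2+2\delta .\tag{S9}
$$

Choose $\ell\ge r$ so that the Lemma applies whenever $\Lambda\supset[-\ell,\ell]$. Declare each site independently to be a barrier with probability $p=\delta/(2\ell+1)$. At a barrier, replace $\varepsilon_i$ by $Vv_i$, with $v_i$ uniform in $[1,2]$. The resulting density $\nu_V$ obeys $\|\nu_V-\nu\|_1\le2\delta$. With probability at least $1-\delta$, there is no barrier in $[-\ell,\ell]$.

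On that event, let $V\to\infty$ at fixed $T'$. Pass to the interaction picture of the barrier potentials. Every hopping term that touches a barrier oscillates at a frequency proportional to $V$, because the $v_i$ are nonzero and almost surely distinct. In a finite volume, these terms drop out of the Dyson series by the Riemann-Lebesgue lemma. The uniform Lieb-Robinson bound extends this to the infinite chain.

In the limit, $X$ evolves on the connected component $\Lambda$ of the origin in the chain with the barriers deleted. Two adjacent barriers cut the chain, so $\Lambda$ is almost surely finite. By Theorem 1, its potential is almost surely regular. Letting $T'\to\infty$ and using the Lemma, Eq. (S9), and dominated convergence, we obtain

$$
\limsup_{V\to\infty}q_O(\nu_V)\le\tfrac{15}{16}\,q_O(\nu)+4\delta .
$$

The infimum of $q_O$ over any nonempty open set of densities is therefore at most $15/16$ of itself, and so is zero. Each set $\{q_O<1/n\}$ is thus open and dense.

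Probability densities form a complete metric space, and the local operators of rank $k\ge1$ are spanned by countably many of them. Baire's theorem completes the proof. ∎

### IV. Power-law relaxation in a polarized gas

We work on a long finite chain. The bounds do not depend on its length, and the Lieb-Robinson bound carries them to the infinite chain.

Write $c_y,n_y$ for the operators of the up fermions and $K$ for their quadratic Hamiltonian. Let $h$ now include the potential. In this section $\|Y\|^2=\langle Y^\dagger Y\rangle/\rho$. For families $X=(X_y)$ of operators, set $\|X\|^2=\sum_y\|X_y\|^2$ and denote the inner product by $(\cdot,\cdot)$. Define

$$
(\mathcal L_UX)_y=\sum_xh_{yx}X_x+[K,X_y]+U(\mathcal DX)_y,\qquad(\mathcal DX)_y=n_yX_y .
$$

Let $e_y=\delta_{y0}c_0$. On polarized states,

$$
e^{-iH\tau}S_0^-e^{iK\tau}=\sum_yc^\dagger_{y\downarrow}\,(e^{-i\mathcal L_U\tau}e)_y .\tag{S10}
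$$

Put $X=(1+iT\mathcal L_U)^{-1}e$, which is the average of $e^{-i\mathcal L_U\tau}e$ with weight $e^{-\tau/T}/T$. For real $U$, the spectral theorem gives $C_T=\mathrm{Re}\,(e,X)=\|X\|^2$, and shows that $C_T$ is nonincreasing in $T$. Convexity gives $\sum_yy^2\|X_y\|^2\le\sigma_T^2$.

*Decay implies spreading.* Conservation of $S^-$ means that $\mathcal L_U$ annihilates the family $c=(c_y)$. Hence $(c,X)=(c,e)=1$. For every integer $n\ge1$,

$$
1\le\sum_y\|X_y\|\le\sqrt{(2n+1)C_T}+\sqrt{2\sigma_T^2/n}.
$$

Taking $n=\lfloor8\sigma_T^2\rfloor+1$ gives

$$
C_T\,(1+\sigma_T^2)\ge1/64 .\tag{S11}
$$

*Averaging over the interaction.* We use spectral averaging, familiar from one-particle localization [20]. It leads to an imaginary interaction, which also appears in Hubbard models with dephasing or two-body loss [21].

Since $\mathcal D\ge0$, the function $(e,X)$ is analytic and bounded by one for $\mathrm{Im}\,U\le0$. By Poisson's formula, the left side of Eq. (5) equals $\mathrm{Re}\,(e,X)$ at $U=-i$. From now on, $X$ is evaluated at that point.

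The equation $(1+T\mathcal D+iT\mathcal L_0)X=e$ implies $\|X\|^2+T\|\mathcal DX\|^2\le\|X\|$. With $\delta=3/\sqrt T$, we therefore have

$$
\|X\|\le1,\qquad\|\mathcal DX\|\le\delta,\qquad\|\mathcal L_0X\|\le\delta .
$$

Put $Y_y=c_y^\dagger X_y$. These operators conserve particle number. By Eq. (S10) they have operator norm at most one, since $e^{-iH\tau}$ is a contraction at $U=-i$. Moreover $|(e,X)|\le\|Y_0\|$, so it remains to bound $\|Y_0\|$.

*A three-particle estimate.* Define $u(x,y,w)=c_w(c_xX_y+c_yX_x)$, which is symmetric in $x,y$. Let $h_3$ be the sum of three copies of $h$, one acting on each argument. With $Z=\mathcal L_0X$,

$$
[K,u]+h_3u=c_w(c_xZ_y+c_yZ_x).\tag{S12}
$$

The right side has norm at most $2\delta$. The absolute row sums of $h_3$ are at most $\Omega=3W/2+6$. Since $\|c_yX_y\|=\|n_yX_y\|\le\delta$, we also have $\|u\|\le2\delta$ whenever $x=y$ or $y=w$.

Let $\chi$ be the spectral projection of the self-adjoint map $[K,\cdot\,]$ onto $[-2\Omega,2\Omega]$. By Eq. (S12), the maximum $\mu$ of $\|(1-\chi)u\|$ over all arguments obeys $2\Omega\mu\le\Omega\mu+2\delta$. Hence $\mu\le\delta$.

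For $\chi u$, consider the region $x\le y\le w$ and the height $j=(y-x)+(w-x)$. If $x<y<w$, solve Eq. (S12) at the point $(x+1,y,w)$ for its neighbor $\chi u(x,y,w)$. When $y>x+1$, all other terms lie in the region and have smaller height. When $y=x+1$, the same holds after using the symmetry of $u$, and the desired term has coefficient two.

The maximum $\mu_j$ of $\|\chi u\|$ over heights at most $j$ thus satisfies $\mu_0\le2\delta$ and $\mu_j\le2\delta+3\Omega\mu_{j-1}$. Hence $\mu_j\le2\delta(4\Omega)^j$.

For distinct sites, $c_x^\dagger c_y^\dagger c_w^\dagger u=n_xn_yn_w(Y_x-Y_y)$. We conclude that

$$
\|n_xn_yn_w(Y_x-Y_y)\|\le3\delta\,(4\Omega)^{2(w-x)},\qquad x<y<w .\tag{S13}
$$

*Chaining the estimate.* Let $I_0=\{0\}$, and let $I_1,\dots,I_{m+1}$ be consecutive intervals of $R$ sites immediately to its right. Let $G$ project onto the configurations with a particle in each of these sets. Let $\pi_x$ project onto those in which $x$ is the leftmost occupied site of its set.

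Put $\tilde Y_j=\sum_{x\in I_j}\pi_xY_x$, so that $\tilde Y_0=Y_0$. For $0\le j<m$,

$$
G(\tilde Y_j-\tilde Y_{j+1})=\sum_{x\in I_j}\sum_{y\in I_{j+1}}\sum_{w\in I_{j+2}}G\pi_x\pi_y\pi_w(Y_x-Y_y).
$$

The terms have orthogonal ranges. By Eq. (S13), the norm of the sum is at most $3\delta R^{3/2}(4\Omega)^{6R}$.

Since $\sum_j\|\tilde Y_j\|^2\le\|X\|^2\le1$, some $j\in\{1,\dots,m\}$ has $\|\tilde Y_j\|\le m^{-1/2}$. Also, $Y_0=n_0Y_0$ is a contraction that commutes with the density matrix. This gives

$$
\|(1-G)Y_0\|^2\le\langle(1-G)n_0\rangle/\rho\le(m+1)e^{-\rho R}.
$$

Combining the three bounds,

$$
\|Y_0\|\le\sqrt{m+1}\,e^{-\rho R/2}+m^{-1/2}+3\delta\,mR^{3/2}(4\Omega)^{6R}.
$$

Choose $R=\lfloor\ln T/(14\ln4\Omega)\rfloor$ and $m=\lceil e^{\rho R/2}\rceil$. If $R=0$, Eq. (5) follows from $C_T\le1$. Otherwise, the three terms are at most $\sqrt3$, $1$, and $1.6$ times $e^{-\rho R/4}$, where the last bound uses $4\Omega\ge24$. Since $e^{-\rho R/4}\le e^{1/4}T^{-\alpha}$, this proves Eq. (5).

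For $\alpha'<\alpha$, Eq. (5) shows that $\sum_n2^{n\alpha'}C_{2^n}$ is finite for almost every $U$. Monotonicity then gives $C_T=o(T^{-\alpha'})$, and Eq. (S11) gives the bound on $\sigma_T^2$. Taking a sequence $\alpha'\uparrow\alpha$ completes the proof of Theorem 5. ∎
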